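\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\swapnumbers
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemm}[subsection]{Lemma}
\newtheorem{coro}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\newtheorem{exem}[subsection]{Example}

\newcommand{\abs}[1]{\mathopen|#1\mathclose|}
\newcommand{\cabs}[1]{\mathopen\|#1\mathclose\|}
\newcommand{\h}{^{\mathrm h}}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\kk}{\mathsf k}
\newcommand{\MM}{\mathsf M}
\newcommand{\RV}{\mathsf{RV}}
\newcommand{\ini}{\operatorname{in}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Henselian rationality beyond tame fields]{Rational points of curves and henselian rationality beyond tame fields}
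\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuhlmann's henselian rationality theorem, recently reproved by Ducros and Loeser, concerns immediate function fields in one variable over a tame field. We show that over an arbitrary henselian field $K$, such a function field $L$ has a henselian generator of transcendental type if and only if $K$ is existentially closed in $L$. The generator can then be taken of degree at most $g+1$, where $g$ is the genus, and this bound is optimal. We also determine the henselian defectless fields over which the theorem holds. They form an elementary class, which contains the extremal fields, the fields elementarily equivalent to a maximal field and, in positive characteristic, the henselian defectless fields satisfying Kuhlmann's axiom (PDOA).
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents
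\setcounter{section}{-1}

\section{Introduction}

\subsection*{Motivation}
In this paper a \emph{function field} is a finitely generated extension of transcendence degree $1$. A valued function field $L/K$ is \emph{henselian rational} if there is $t\in L$ such that $K(t)$ and $L$ have the same henselization; we then call $t$ a \emph{generator}. Kuhlmann \cite{Kuh19} proved that every immediate function field over a tame field is henselian rational, and so is every separable immediate one over a separably tame field. Ducros and Loeser \cite{DL} gave a geometric proof for tame fields. They place the valuation in an open disc defined over a finite extension of $K$, and then descend a coordinate of this disc. Their second step needs the extension to be tamely ramified, since wild forms of the open disc can be non-trivial \cite{Duc13}.

Tameness excludes many fields of interest, such as those elementarily equivalent to $\mathbf F_p(\!(z)\!)$. It cannot simply be dropped. In \cite[Corollary 28]{Kuh01}, Kuhlmann found an immediate function field over a henselian defectless field which is not henselian rational. In the same paper he introduced an axiom scheme on additive polynomials, called (PDOA), which holds in all maximal fields, and he expressed the hope that it would restore henselian rationality. The other extensions of the theorem that we know of are in height one and assume a form of perfectness. These are Temkin's analytic version \cite[\S 6]{Tem10} and the recent work of Dutta and Ghosh \cite{DG}.

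\subsection*{Our results}
There is no restriction on the height or on the characteristic in what follows. Our first theorem replaces tameness by a necessary and sufficient condition and bounds the degree of the generator. Kaplansky's notion of transcendental type is recalled in \ref{kaplansky}.

\begin{main}\label{A}
Let $K$ be a henselian valued field and let $L/K$ be an immediate function field of genus $g$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $K$ is existentially closed in $L$ as a valued field;
\item $L\h=K(t)\h$ for some $t\in L\h$ of transcendental type over $K$;
\item $L\h=K(t)\h$ for some $t\in L$ of transcendental type over $K$ with \[[L:K(t)]\leq g+1.\]
\end{enumerate}
If $K$ is algebraically maximal, they hold if and only if $L/K$ is henselian rational.
\end{main}

The implication (ii)$\Rightarrow$(i) is classical, and it is the way henselian rationality is used in model theory; the new point is (i)$\Rightarrow$(iii). In height one, Kuhlmann and Vlahu \cite[Theorem 11.1]{KV} showed how to move a generator from $L\h$ into $L$. The degree bound appears to be new even when $K$ is algebraically closed, and for every $g$ it is attained in that case (Example \ref{sharp}).

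Our second theorem describes the defectless fields over which the henselian rationality theorem is true. It uses \emph{distance polynomials} (Definition \ref{distance}), which are polynomials in two variables whose sublevel sets on $\OO_K^2$ are bidiscs of a prescribed size.

\begin{main}\label{B}
For a henselian defectless field $K$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item every immediate function field over $K$ is henselian rational;
\item $K$ is existentially closed in every immediate extension of transcendence degree~$1$;
\item for every distance polynomial $P$ over $K$, the function $\abs P$ has a minimum on~$\OO_K^2$.
\end{enumerate}
These fields form an elementary class.
\end{main}

\begin{main}\label{C}
Let $K$ be a valued field of one of the following kinds:
\begin{enumerate}[\rm(1)]
\item tame;
\item extremal;
\item elementarily equivalent to a maximal field;
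\item henselian and defectless, of positive characteristic, and satisfying \textup{(PDOA)}.
\end{enumerate}
Then every immediate function field of genus $g$ over $K$ has a generator of degree at most $g+1$.
\end{main}

Case (1) is the main theorem of \cite{DL}, with a degree bound added. Case (4) confirms Kuhlmann's hope for henselian defectless fields. Case (2) answers, for subextensions of transcendence degree $1$, the question whether an extremal field is existentially closed in its maximal immediate extensions \cite[Open problem 13]{Kuh25}. For fields as in (4) with residue field $\mathbf F_p$ and value group a $\mathbf Z$-group, an existential closedness result in transcendence degree $1$ was announced without proof in \cite[\S 1]{Kuh01}.

We use Kuhlmann's theorem over algebraically closed fields and do not reprove it. We obtain nothing in higher transcendence degree. When $K$ is not algebraically maximal, Theorem \ref{A} says nothing about generators which are not of transcendental type.

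\subsection*{Structure of this manuscript}
Section \ref{s-reminders} fixes notation and states the results we quote. In Section \ref{s-nash} we work over an algebraically closed field. We show that on small discs around the valuation, the Gauss norms of all the functions in an $N$-dimensional space involve only $N$ exponents.

Section \ref{s-points} proves Theorem \ref{A} by an argument in the spirit of Descartes' rule of signs. We choose a function in a Riemann--Roch space of dimension $N$ which vanishes at $N-1$ rational points lying at different distances from the valuation. All $N$ exponents must then occur, and in particular the exponent $1$. This produces a coordinate defined over $K$, whatever the ramification.

In Section \ref{s-obstruction} we assume that $K$ is defectless and that there is no generator, and we construct an anisotropic $p$-polynomial in two variables which has no minimum. The use of graded reduction comes from \cite{Duc13} and \cite{DL}. The relation we find is modelled on Russell's equations for forms of the additive group \cite{Rus}, and it has the shape of the example in \cite{Kuh01}. Theorems \ref{B} and \ref{C} are deduced in Section \ref{s-applications}.

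\section{Valued fields: conventions and reminders}\label{s-reminders}

\subsection{}
Valuations are written multiplicatively. We denote by $\OO_K$, $\mm_K$, $K\h$ and $\overline K$ the valuation ring, its maximal ideal, the henselization and an algebraic closure of $K$. We write $a\sim b$ if $\abs{a-b}<\abs a$. Thus $L/K$ is immediate if and only if every element of $L^\times$ is $\sim$ to an element of $K$. A valued field is \emph{maximal} if it has no proper immediate extension, and \emph{algebraically maximal} if it has no proper immediate algebraic extension. Maximal fields are henselian and defectless, and henselian defectless fields are algebraically maximal.

\subsection{}\label{kaplansky}
Let $t\notin K$ belong to an immediate extension of $K$. The set of all $\abs{t-c}$ for $c\in K$ has no smallest element. We say that $t$ is of \emph{transcendental type} if for every $\varphi\in K[T]$ there is $c_0\in K$ such that $\abs{\varphi(c)}$ is constant on $\{c\in K: \abs{t-c}\leq\abs{t-c_0}\}$. Equivalently, $t$ is a limit of a pseudo-Cauchy sequence of transcendental type. We use the following results of Kaplansky \cite[Theorems 1--4]{Kap}.
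\begin{itemize}[label=$\diamond$]
\item A field is maximal if and only if every chain of balls has a common point.
\item In an algebraically maximal field, a pseudo-Cauchy sequence without a limit is of transcendental type: the absolute value of every polynomial is eventually constant along it.
\item If $t$ and $t'$ are limits of the same sequence of transcendental type, then $t\mapsto t'$ defines an isometry $K(t)\simeq K(t')$.
\end{itemize}

\begin{lemm}[see {\cite[Lemma 24]{Kuh01}}]\label{ec}
If $K$ is henselian and $t$ is of transcendental type over $K$, then $K$ is existentially closed in $K(t)\h$.
\end{lemm}

\begin{proof}
A pseudo-Cauchy sequence of transcendental type with limit $t$ has a limit in some ultrapower $K^*$. Hence $K(t)$ embeds in $K^*$ over $K$. So does $K(t)\h$, because $K^*$ is henselian.
\end{proof}

\subsection{Orthogonal families}\label{orthogonal}
A finite family $(b_i)$ of non-zero elements of a valued extension of $K$ is \emph{orthogonal} over $K$ if $\abs{\sum\lambda_ib_i}=\max\abs{\lambda_ib_i}$ for all $\lambda_i\in K$. It is then orthogonal over every immediate extension of $K$ inside the same valued field.

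Assume that $K$ is henselian and defectless. Every orthogonal family in a finite extension $K'$ can be completed to an orthogonal basis of $K'$, since the graded residue field $\RV(K')$ has dimension $[K':K]$ over $\RV(K)$. Let $L/K$ be immediate, extend the valuation to $\overline L$, and let $(b_i)$ be an orthogonal family in $\overline K$. By writing elements of $\overline K$ in such bases we get the following facts.
\begin{enumerate}[\rm(a)]
\item $L\h$ and $\overline K$ are linearly disjoint over $K$.
\item For $f_i\in L$ and $c\in\overline K$ there are $c_i\in K$ such that
\[\Bigl|\sum b_if_i-c\Bigr|\geq\Bigl|\sum b_i(f_i-c_i)\Bigr|=\max\abs{b_i}\abs{f_i-c_i}.\]
\item Every $\theta\in\overline K$ has a nearest point $\lambda$ in $\sum Kb_i$. If $\theta\neq\lambda$, the $b_i$ and $\theta-\lambda$ form an orthogonal family.
\end{enumerate}

\begin{theo}[{\cite[Theorem 1.1]{Kuh19}}, see also {\cite[\S 10]{DL}}]\label{closed}
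Every immediate function field over an algebraically closed valued field is henselian rational.
\end{theo}

\section{Nash functions along a chain of discs}\label{s-nash}

The first lemma is a form of the Gauss norm formula for Nash functions in \cite[\S 5]{DL}. We include a direct proof.

\begin{lemm}\label{content}
Let $\Omega$ be a henselian valued field and let $B$ be the henselization of $\OO_\Omega[S_1,\dots,S_n]$ at $(\mm_\Omega,S_1,\dots,S_n)$. Let $b$ be a non-zero element of $B\otimes\Omega$.
\begin{enumerate}[\rm(1)]
\item One has $b=\lambda b'$ with $\lambda\in\Omega^\times$ and $b'\in B\setminus\mm_\Omega B$. The Taylor coefficients of $b$ have absolute value at most $\abs\lambda$, with equality for at least one of them.
\item Let $n=1$, let $\sum b_jS^j$ be the Taylor series of $b$, and let $0\neq\sigma\in\mm_\Omega$. Then $\max_j\abs{b_j\sigma^j}$ exists. If only one index attains it, it is equal to $\abs{b(\sigma)}$.
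\end{enumerate}
\end{lemm}

\begin{proof}
We may assume that $b$ lies in a local ring $B'$ of an \'etale $\OO_\Omega[S_1,\dots,S_n]$-algebra, with henselization $B$. The ring $B'/\mm_\Omega B'$ is regular, so $\mm_\Omega B'$ is prime. The localization of $B'$ at this prime is essentially \'etale over the Gauss valuation ring. It is therefore a valuation ring with value group $\abs{\Omega^\times}$. By the fibrewise criterion \cite[11.3.7]{EGA}, every $u\in B'\setminus\mm_\Omega B'$ is a non-zero divisor and $B'/uB'$ is flat over $\OO_\Omega$.

Hence $ub=\lambda u'$ for some $u,u'\notin\mm_\Omega B'$ and some non-zero $\lambda\in\OO_\Omega$. By flatness $u'=ub'$ with $b'\in B'$, and then $b=\lambda b'$. Since $B'/\mm_\Omega B'$ embeds in its completion, some Taylor coefficient of $b'$ is a unit. This proves (1).

For (2) we may assume that $b\in B$ and that some $b_M$ is a unit. Then $b-\sum_{j\leq M}b_jS^j\in S^{M+1}B$. The value of this remainder at $\sigma$, and each $b_j\sigma^j$ with $j>M$, have absolute value smaller than $\abs{b_M\sigma^M}$.
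\end{proof}

\subsection{Notation}\label{notation}
In the rest of this section $E$ is an algebraically closed valued field, $w\notin E$ lies in an immediate extension of $E$, and $H=E(w)\h$. The set
\[I=\{\abs{w-c}: c\in E\}\]
is a final segment of the divisible group $\abs{E^\times}$ and has no smallest element. ``For small $\rho$'' means: for all $\rho\in I$ smaller than some element of $I$.

The Hasse derivations $\partial_j$ with respect to $w$ extend uniquely to $H$, and $\tau(f)=\sum_{j\geq0}\partial_jf\,T^j$ defines a morphism of $E$-algebras $H\to H[\![T]\!]$. The induced map $H\otimes_EH\to H[\![T]\!]$ is injective. Indeed, on a finitely generated subfield of the second factor containing $w$, it is the expansion at a smooth point of a geometrically integral curve.

\subsubsection{Discs}
Let $s=(w-c)/\pi$ with $c,\pi\in E$ and $\abs s<1$. Let $A_s\subset\OO_H$ be the henselization of $\OO_E[s]$ at $(\mm_E,s)$. These rings grow as $\abs\pi$ decreases in $I$. For each $c'\in E$ and small $\abs\pi$, the element $w-c'$ is a constant times a unit of $\OO_E[s]_{(\mm_E,s)}$. So these local rings exhaust $\OO_{E(w)}$, and the $A_s$ exhaust $\OO_H$.

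Let $B$ be the ring of Lemma \ref{content} for $\Omega=H$ and $n=1$. The substitution $s\mapsto s+S$ extends to a local morphism $\iota\colon A_s\to B$, which induces an isomorphism $A_s/\mm_EA_s\simeq B/\mm_HB$. By \'etaleness, the Taylor series of $\iota(f)$ is $\sum\partial_jf\,\pi^jS^j$.

\subsubsection{Points}\label{points}
A \emph{point} is an $E$-morphism $y$ from a finitely generated $E[w]$-subalgebra of $H$ to $E$. Its \emph{radius} is $\rho(y)=\abs{w-y(w)}\in I$. A property holds for all \emph{close enough} points if there is a finite set $\Sigma\subset H$ such that it holds whenever $y$ is defined on $\Sigma$ and $\abs{y(f)}=\abs f$ for all $f\in\Sigma$. Such points exist for every $\Sigma$, by Lemma \ref{ec}. Close enough points have small radius. For a given $f\neq0$ they satisfy $y(f)\sim f$: choose $c\in E$ with $f\sim c$ and put $f-c$ in $\Sigma$.

For $f\in A_s\otimes E$ and $y$ close enough, we have
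\begin{equation}\label{evaluation}
y(f)=\iota(f)\bigl(y(s)-s\bigr).
\end{equation}
Indeed, up to a scalar, $f$ comes from an \'etale $\OO_E[s]$-algebra generated by finitely many elements of $\mm_H$. For $y$ close enough, the two sides of \eqref{evaluation} define morphisms from this algebra to $\OO_H$. They agree on $\OO_E[s]$ and modulo $\mm_H$, so they are equal.

\begin{prop}\label{exponents}
Let $V\subset H$ be an $E$-vector space with basis $e_1,\dots,e_N$. For a set $J$ of $N$ natural numbers, let $\Sigma J$ be their sum and let $W_J=\det(\partial_je_i)_{i\leq N,\,j\in J}$.
\begin{enumerate}[\rm(1)]
\item There is $J$, with $W_J\neq0$, which maximizes $\abs{W_J}\rho^{\Sigma J}$ for all small $\rho$.
\item For this $J$, for small $\rho$ and for all $f\in V$, we have
\[\abs f_\rho:=\max_{j\geq0}\abs{\partial_jf}\rho^j=\max_{j\in J}\abs{\partial_jf}\rho^j.\]
\item For $y$ close enough and for every non-zero $f\in V$ with $y(f)=0$, the maximum defining $\abs f_{\rho(y)}$ is attained by at least two indices.
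\end{enumerate}
\end{prop}

\begin{proof}
Choose $s$ with $V\subset A_s\otimes E$. The Taylor coefficients of $\det(\iota(e_i)(S_k))_{i,k}$ are zero or of the form $\pm W_J\pi^{\Sigma J}$, and every $J$ occurs. They are not all zero, because the series $\tau(e_i)$ are linearly independent over $H$. By Lemma \ref{content}(1) in $N$ variables, some $J_0$ maximizes $\abs{W_J\pi^{\Sigma J}}$. For $\rho<\abs\pi$ it is therefore enough to compare the finitely many $J$ with $\Sigma J\leq\Sigma J_0$. The order between two monomials in $\rho$ is constant for small $\rho$, which proves (1).

For $k\notin J$, Cramer's rule gives
\[\partial_kf=\sum_{j\in J}\pm\frac{W_{(J\setminus\{j\})\cup\{k\}}}{W_J}\,\partial_jf.\]
By (1), the coefficient of $\partial_jf$ has absolute value at most $\rho^{j-k}$. This proves (2).

For $y$ close enough, \eqref{evaluation} holds for the $e_i$, hence on $V$. So (3) follows from Lemma \ref{content}(2).
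\end{proof}

We shall use the following remark several times. If one of the monomials $\abs{\partial_jf}\rho^j$ is non-zero and dominates another on an open interval, then it dominates it strictly on this interval.

\begin{coro}\label{degree}
Let $f\in H\setminus E$. There is an integer $q=q(f)\geq1$ such that:
\begin{enumerate}[\rm(1)]
\item for small $\rho$, we have $\abs{\partial_jf}\rho^j<\abs{\partial_qf}\rho^q$ for all $j\neq0,q$;
\item the sets $\{\abs{f-c}:c\in E\}$ and $\{\abs{\partial_qf}\rho^q:\rho\in I\}$ are mutually coinitial;
\item if $q=1$, then $E(f)\h=H$.
\end{enumerate}
\end{coro}

The integer $q(f)$ is the relative approximation degree of \cite{KV}, where (3) is proved for polynomials and in height one.

\begin{proof}
For $V=E+Ef$, the only minors which can be non-zero are $W_{\{0,j\}}=\partial_jf$. So (1) follows from Proposition \ref{exponents}(1).

By \eqref{evaluation} and Lemma \ref{content}(2), applied to $\iota(f)-f$, we have $\abs{f-y(f)}=\abs{\partial_qf}\rho(y)^q$ for $y$ close enough. Given $c\in E$, such points also satisfy $y(f-c)\sim f-c$, that is, $\abs{f-y(f)}<\abs{f-c}$. This proves (2).

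Assume that $q=1$. Choose $s$ with $\abs\pi$ small and $f\in A_s\otimes E$. Choose $\lambda\in E$ with $\abs\lambda=\abs{\pi\,\partial_1f}$ and, by (2), $c\in E$ with $\abs{f-c}<\abs\lambda$. Put $s'=(f-c)/\lambda$. The linear coefficient of $\iota(s')$ is a unit and its other coefficients lie in $\mm_H$. By Lemma \ref{content}(1), applied over $E$ and over $H$, the element $s'$ lies in $A_s$. It reduces to a uniformizer of $A_s/\mm_EA_s$, so it is an \'etale coordinate at the closed point. Hence $A_s$ is also the henselization of $\OO_E[s']$ at $(\mm_E,s')$, and $w\in E(f)\h$.
\end{proof}

\section{Rational points and generators of small degree}\label{s-points}

\subsection{}\label{descent}
Let $K$ be henselian, let $L/K$ be an immediate function field, and extend the valuation to $\overline L$. Put $E=\overline K$ and $H=L\h E$. The extension $LE/E$ is immediate, so Theorem \ref{closed} gives $w\in LE$ with $H=E(w)\h$, and Section \ref{s-nash} applies.

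Assume that $L\h$ and $E$ are linearly disjoint over $K$. Then \emph{every $t\in L\setminus K$ with $q(t)=1$ is a generator}. Indeed, $K(t)\h E=H$ by Corollary \ref{degree}(3). So the map $K(t)\h\otimes_KE\to L\h\otimes_KE=H$ is surjective, and $K(t)\h=L\h$.

\begin{lemm}\label{descartes}
Let $V\subset H$ be an $E$-vector space of dimension $N$ containing $1$ and $w$. Let $I_0=\{\rho\in I:\rho<\rho_0\}$, with $\rho_0\in I$, be an interval on which Proposition \textup{\ref{exponents}(2)} holds. Let $f\in V$ be non-zero. Assume that $f$ vanishes at $N-1$ points satisfying Proposition \textup{\ref{exponents}(3)}, whose radii $\sigma_1<\dots<\sigma_{N-1}$ lie in $I_0$, and put $\sigma_N=\rho_0$.

Then the constant term of $\tau(f)$ strictly dominates all other terms at every radius $\rho\in I_0$ with $\rho<\sigma_1$, and the linear term does so for $\sigma_1<\rho<\sigma_2$.
\end{lemm}

\begin{proof}
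On $I_0$, the function $\rho\mapsto\abs f_\rho$ is a maximum of monomials with exponents in $J$, so its exponent is non-decreasing. At $\sigma_k$ two indices $j<j'$ attain the maximum. The exponent is then at most $j$ just below $\sigma_k$ and at least $j'$ just above. Thus it jumps at least $N-1$ times. As $J$ has $N$ elements, the exponent is constant on each of the $N$ open intervals cut out by the $\sigma_k$, and it runs through $J$ in increasing order.

It remains to see that $0$ and $1$ belong to $J$. This follows from Proposition \ref{exponents}(2), applied to $1$ and to some $w-c$ with $\abs{w-c}\in I_0$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Clearly (iii) implies (ii), and (ii) implies (i) by Lemma \ref{ec}. If $K$ is algebraically maximal, every generator is of transcendental type by \ref{kaplansky}, so the last assertion follows from the equivalence. We now assume (i) and prove (iii).

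\subsubsection{Rational points}
By (i), $L$ embeds over $K$ in an ultrapower $K^*$, and so does $L\h$. We regard $K^*$ as a subfield of the corresponding ultrapower $E^*$ of $E=\overline K$, and we form $H=L\h E$ inside $E^*$. As $K^*$ is linearly disjoint from $E$ over $K$, we are in the situation of \ref{descent}.

Let $X$ be the regular projective curve with function field $L$. Choose an effective divisor $D\neq0$ on $X$ such that $w$ belongs to $V:=H^0(X,D)\otimes_KE$. The complement $U$ of $D$ is affine. Call a point \emph{rational} if it is defined on $K[U]$ and maps it to $K$; it then gives an element of $U(K)$. By \L o\'s's theorem, the inclusion $H\subset E^*$ provides rational points as close as we wish.

Put $N=\dim V\geq2$ and fix $I_0$ as in Lemma \ref{descartes}. Choose rational points $y_1,\dots,y_N$ satisfying Proposition \ref{exponents}(3), whose radii $\rho_1>\dots>\rho_N$ lie in $I_0$. They give distinct elements of $U(K)$.

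\subsubsection{The generator}
Since $H^0(X,D)$ has dimension $N$ over $K$, it contains non-zero functions $f_0$ and $f_1$ such that
\begin{itemize}[label=$\diamond$]
\item $f_0$ vanishes at $y_1,\dots,y_{N-2}$ and $y_{N-1}$;
\item $f_1$ vanishes at $y_1,\dots,y_{N-2}$ and $y_N$.
\end{itemize}
Put $t=f_1/f_0$ and choose $\rho$ with $\rho_N<\rho<\rho_{N-1}$. By Lemma \ref{descartes}, at the radius $\rho$ the constant term of $\tau(f_0)$ and the linear term of $\tau(f_1)$ are strictly dominant. So the linear term of $\tau(t)=\tau(f_1)/\tau(f_0)$ is strictly dominant at $\rho$. It then dominates the terms of higher degree at all smaller radii. Hence $t\notin K$ and $q(t)=1$. By \ref{descent}, $t$ is a generator.

For $\beta\in E$ and $y$ a close enough rational point, we have $y(t)\in K$ and $\abs{t-y(t)}<\abs{t-\beta}$. So $\abs{c-\beta}=\abs{t-\beta}$ for all $c\in K$ with $\abs{t-c}\leq\abs{t-y(t)}$. By factoring polynomials over $E$, we see that $t$ is of transcendental type.

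\subsubsection{The degree}
Both $f_0$ and $f_1$ are sections of $D-y_1-\dots-y_{N-2}$. The field of constants of $L$ is $K$, so $N\geq\deg D+1-g$ by Riemann--Roch. Therefore
\[[L:K(t)]\leq\deg D-(N-2)\leq g+1,\]
which ends the proof.\qed

\begin{exem}[the bound is optimal]\label{sharp}
Let $K$ be $\mathbf C_2$ or the completed algebraic closure of $\mathbf F_2(\!(\varpi)\!)$. It is complete but not maximal. So it has an immediate extension $K(y)$ with $\inf_{c\in K}\abs{y-c}>0$. After an affine change of $y$ we may assume that $\abs{2y}\leq1$ and that $\abs{y-c}>1$ for all $c\in K$. Then $\abs{(-1-y)-c}=\abs{y-c}$ for all $c$, so $y\mapsto-1-y$ is an isometry of $K(y)$. It fixes $u=y^2+y$, hence $y\notin K(u)\h$.

Let $g\geq0$. By Hensel's lemma there is $z\in K(u)\h$ with $z^{2g+1}=u$. The field $L=K(y,z)$ is immediate over $K$, and it is the function field of the curve $y^2+y=z^{2g+1}$, which has genus $g$. A generator $t$ cannot lie in $K(z)\subset K(u)\h$. So $L=K(z,t)$, and Castelnuovo's inequality gives $g\leq[L:K(t)]-1$.
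\end{exem}

\section{Defectless ground fields: the obstruction}\label{s-obstruction}

\begin{theo}\label{obstruction}
Let $K$ be henselian and defectless, and let $L/K$ be an immediate function field which is not henselian rational. Then there exist:
\begin{itemize}[label=$\diamond$]
\item a non-trivial coarsening $\cabs\cdot$ of the valuation of $L\overline K$, with residue characteristic $p>0$, and a power $Q=p^h>1$;
\item elements $r_1,r_2,s$ of $\cabs{\overline K^\times}$ and units $f_1,f_2$ of $\OO_L$;
\item a polynomial $P=\wp_1(X_1)+\wp_2(X_2)-a$ over $K$, where $\wp_i=\sum_{j=0}^h\alpha_{ij}X_i^{p^j}$,
\end{itemize}
with the following properties, in which $\alpha_i=\alpha_{ih}$.
\begin{enumerate}[\rm(1)]
\item Each $\cabs{\alpha_{ij}}r_i^{p^j}$ is $0$ or $s$. We have $\alpha_1\alpha_2\neq0$ and $(\alpha_{10},\alpha_{20})\neq(0,0)$.
\item For all $u\in L^2$, we have $\abs{\alpha_1u_1^Q+\alpha_2u_2^Q}=\max_i\abs{\alpha_iu_i^Q}$.
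\item The set $\{\cabs{f_i-c}:c\in K\}$ has infimum $r_i$ and does not contain it. Moreover $\cabs{P(f_1,f_2)}<s$.
\item For all $c\in\OO_K^2$, we have $\abs{P(c)}=\max_i\abs{\alpha_i}\abs{c_i-f_i}^Q$. Moreover $\abs{P(z)}\leq\abs{P(c)}$ for all $z\in\overline K^2$ with $\max_i\abs{\alpha_i}\abs{z_i-c_i}^Q\leq\abs{P(c)}$.
\end{enumerate}
\end{theo}

\begin{proof}
We keep the notation $E,H,w$ of \ref{descent}. By \ref{orthogonal}(a) and \ref{descent}, we have $q(f)\geq2$ for all $f\in L\setminus K$. Write $w=\sum b_iw_i$ with $w_i\in L$ and $(b_i)$ an orthogonal family in $E$.

\subsubsection{The coarsening}
As $\sum b_i\partial_1w_i=1$, there is $i$ such that $f=b_iw_i$ satisfies $\abs{\partial_1f}\geq1$. Put $q=q(f)\geq2$. Multiplying $w$ and all the $b_i$ by $\lambda\in E^\times$ multiplies $\partial_qf$ by $\lambda^{1-q}$, so we may assume that $\abs{\partial_qf}=1$.

By Corollary \ref{degree}(1) we have $\rho^q>\rho$ for small $\rho$. So all elements of $I$ are greater than $1$. By \ref{orthogonal}(b), for every $\rho\in I$ there is $c\in E$ with $\abs{f-c}\leq\rho$. By Corollary \ref{degree}(2) there is then $\rho'\in I$ with $\rho'^2\leq\rho'^q\leq\rho$. It follows that
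\[\Delta=\{\delta\in\abs{E^\times}:\delta\notin I\text{ and }\delta^{-1}\notin I\}\]
is a proper convex subgroup, and that $I$ is the set of elements greater than $\Delta$. Let $\cabs\cdot$ be the valuation of $H$ obtained by dividing by $\Delta$. The image of $I$ is the set of all elements greater than $1$ in the divisible group $\cabs{E^\times}$.

\subsubsection{Initial forms}
For $f\in H\setminus E$ put $\nu(f)=\cabs{\partial_{q(f)}f}$, and put $\nu=0$ on $E$. For $f\notin E$, Corollary \ref{degree} now says the following.
\begin{itemize}[label=$\diamond$]
\item We have $\cabs{\partial_jf}\leq\nu(f)$ for all $j\geq1$, with strict inequality for $j>q(f)$.
\item The set $\{\cabs{f-c}:c\in E\}$ has infimum $\nu(f)$ and does not contain it.
\end{itemize}
In particular $H/E$ is immediate for $\cabs\cdot$. By \ref{orthogonal}(b), when $f\in L$ we may let $c$ run through $K$ in the second assertion. For the same reason,
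\begin{equation}\label{nu}
\nu\Bigl(\sum b'_if'_i\Bigr)=\max_i\cabs{b'_i}\,\nu(f'_i)
\end{equation}
for every orthogonal family $(b'_i)$ in $E$ and all $f'_i\in L$.

Let $\kk\subset\overline\kk$ be the graded residue fields of $K$ and $E$ for $\cabs\cdot$. For $f\in H\setminus E$, let $\ini(f)\in\overline\kk[T]$ be obtained from $\sum_{j\geq1}\partial_jf\,T^j$ by reducing the coefficients in degree $\nu(f)$. It is a polynomial of degree $q(f)$ in $T$.

We have $\cabs{\partial_if'}<\cabs{f'}$ for all $f'\in H^\times$ and $i\geq1$. Taking $f'=\partial_jf$ gives
\[\Bigl\|\binom{i+j}{i}\partial_{i+j}f\Bigr\|<\nu(f)\qquad(i,j\geq1).\]
So if $T^k$ occurs in $\ini(f)$, the integers $\binom ki$ with $0<i<k$ vanish in the residue field of $\cabs\cdot$. Since some $k\geq2$ does occur, this field has characteristic $p>0$, and all exponents in all initial forms are powers of $p$. This is Kaplansky's argument \cite{Kap}.

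\subsubsection{The module of initial forms}
The $\ini(f)$ for $f\in L\setminus K$ are the non-zero homogeneous elements of a graded $\kk$-vector space $\MM\subset\overline\kk[T]$. By \eqref{nu}, the map $\overline\kk\otimes_\kk\MM\to\overline\kk[T]$ is injective, and its image contains $T=\ini(w)$.

Let $n$ be a power of $p$ and let $\vartheta>1$ satisfy $\cabs p\vartheta^n<1$. The binomial formula gives
\begin{equation}\label{binomial}
\cabs{(x+x')^n-x^n-x'^n}<r^n\qquad\text{whenever }\cabs x,\cabs{x'}\leq\vartheta r.
\end{equation}
The same estimate holds coefficientwise for power series. We apply it to $f$ and $\tau(f)-f$. It shows that $\ini(f^n)=\ini(f)^n$ as soon as $\cabs f\leq\vartheta\nu(f)$. For $f\in L\setminus K$ this condition can be arranged by subtracting an element of $K$. So $\MM$ is stable under $p$-th powers.

\subsubsection{Two independent leading coefficients}
Let $m_1$ be a non-zero homogeneous element of $\MM$ of least degree in $T$. This degree is at least $2$, so $T$ is not a $\overline\kk$-linear combination of the $m_1^{p^j}$. Hence these powers do not span $\MM$. Choose a homogeneous $m_2\in\MM$ outside their span, of least degree $q$ in $T$, and replace $m_1$ by its power of degree $q$. Let $\gamma_i$ be the leading coefficient of $m_i$. By minimality of $q$, we have $\gamma_2/\gamma_1\notin\kk$.

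Let $\theta\in E$ lift $\gamma_2/\gamma_1$, and let $\lambda\in K$ be nearest to $\theta$ for the original valuation (\ref{orthogonal}(c)). As $\gamma_2/\gamma_1\notin\kk$, we have $\cabs{\theta-\lambda}=\cabs\theta\geq\cabs\lambda$. Replace $\theta$ by $\theta-\lambda$ and $m_2$ by $m_2-\overline\lambda m_1$, where $\overline\lambda$ is the reduction of $\lambda$ in degree $\cabs\theta$. Then $\theta$ still lifts $\gamma_2/\gamma_1$, and it is not $\sim$ to any element of $K$.

\subsubsection{The relation}
The $2(h+1)$ elements $m_i^{p^j}$ with $i=1,2$ and $0\leq j\leq h$ lie in a $\overline\kk$-vector space of dimension $h+1+\log_pq$. For large $h$ they are linearly dependent over $\overline\kk$, and therefore over $\kk$. Take $h$ minimal, put $Q=p^h$, and let
\[\sum_{i,j}\overline\alpha_{ij}\,m_i^{p^j}=0\]
be a non-trivial homogeneous relation over $\kk$. By minimality $(\overline\alpha_{1h},\overline\alpha_{2h})\neq(0,0)$. The terms of top degree in $T$ give $\overline\alpha_{1h}\gamma_1^Q+\overline\alpha_{2h}\gamma_2^Q=0$. So both coefficients are non-zero, and $Q>1$. We also have $(\overline\alpha_{10},\overline\alpha_{20})\neq(0,0)$, since otherwise the $p$-th root of the relation would be a shorter relation over $\overline\kk$.

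Lift each $\overline\alpha_{ij}$ to $\alpha_{ij}\in K$, lifting $0$ to $0$. Then $-\alpha_1/\alpha_2\sim\theta^Q$. If (2) failed, we would have $(u_2/u_1)^Q\sim\theta^Q$ for some $u_1,u_2\in L^\times$. As the residue characteristic is $p$, this gives $u_2/u_1\sim\theta$. This is impossible because $L/K$ is immediate, so (2) holds.

Choose $f_i\in L$ with $\ini(f_i)=m_i$, put $r_i=\nu(f_i)$, and let $s$ be the degree of the relation. Then (1) holds. Fix $\vartheta>1$ with $\cabs p\vartheta^Q<1$. By subtracting constants we may assume that $\cabs{f_i}\leq\vartheta r_i$. By rescaling $f_i$ and $X_i$ we may also assume that $\abs{f_i}=1$. The relation says that $\nu(\wp_1(f_1)+\wp_2(f_2))<s$. So there is $a\in K$ such that $\cabs{P(f_1,f_2)}<s$, and (3) holds.

\subsubsection{Proof of (4)}
Let $1<\delta\leq\vartheta$ and let $z\in E^2$ satisfy $\cabs{z_i-f_i}\leq\delta r_i$. By \eqref{binomial} and (3), we have $\cabs{P(z)-\sum\wp_i(z_i-f_i)}<s$. By (1) it follows that
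\begin{equation}\label{top}
\cabs{P(z)-\alpha_1(z_1-f_1)^Q-\alpha_2(z_2-f_2)^Q}<s\delta^Q.
\end{equation}
Given $c\in\OO_K^2$, take $\delta=\max_i\cabs{c_i-f_i}/r_i$. Then $\delta>1$ by (3), and $\delta\leq\vartheta$ because $\abs{c_i}\leq\abs{f_i}$. By (2) and \eqref{top} for $z=c$, we get the formula for $\abs{P(c)}$, and $\cabs{P(c)}=s\delta^Q$. If $z$ is as in (4), then $\abs{\alpha_i}\abs{z_i-f_i}^Q\leq\abs{P(c)}$ for $i=1,2$. So \eqref{top} applies to $z$ with the same $\delta$, and $\abs{P(z)}\leq\abs{P(c)}$.
\end{proof}

\section{The fields over which henselian rationality holds}\label{s-applications}

\begin{defi}\label{distance}
A polynomial $P\in K[X_1,X_2]$ is a \emph{distance polynomial} if there are $Q\geq1$ and $\alpha_1,\alpha_2\in K^\times$ such that, for every $c\in\OO_K^2$, the bidisc
\[B_c=\{z:\abs{\alpha_i}\abs{z_i-c_i}^Q\leq\abs{P(c)}\text{ for }i=1,2\}\]
has the following two properties:
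\begin{enumerate}[\rm(a)]
\item it contains every $c'\in\OO_K^2$ with $\abs{P(c')}\leq\abs{P(c)}$;
\item $\abs P\leq\abs{P(c)}$ on $B_c(\overline K)$.
\end{enumerate}
\end{defi}

Condition (b) is a bound on the Taylor coefficients of $P$ at $c$. It is thus a first-order condition, and it persists over every valued extension of $K$.

\subsection{Proof of Theorem \ref{B}}
Existential closedness can be tested on finitely generated subextensions, so (i) implies (ii) by Theorem \ref{A}.

If (i) fails, the polynomial $P$ of Theorem \ref{obstruction} is a distance polynomial by property (4). The same property shows that $\abs P$ has no minimum on $\OO_K^2$, since $f_1$ and $f_2$ have no nearest point in $K$. So (iii) implies (i).

\subsubsection{Proof that (ii) implies (iii)}
Let $P$ be a distance polynomial such that $\abs P$ has no minimum on $\OO_K^2$. By (a), the bidiscs $B_c$ form a chain which decreases with $\abs{P(c)}$. Write the intersection of $B_c$ with the closed unit bidisc as $D_c\times D'_c$. In a maximal immediate extension of $K$, choose a point $z_1$ common to all the $D_c$. Let $F$ be an algebraically maximal immediate algebraic extension of $K(z_1)$.

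We claim that there is $z_2\in\OO_F$ with $\abs{P(z_1,z_2)}\leq\abs{P(c)}$ for all $c\in\OO_K^2$. If the $D'_c$ have a common point in $F$, it will do, by (b). Otherwise, along a suitable cofinal subfamily, the centres $c_2$ form a pseudo-Cauchy sequence without a limit in $F$. By \ref{kaplansky}, $\abs{P(z_1,c_2)}$ is eventually constant along it. It is also at most $\abs{P(c)}$, by (b). So any late enough $c_2$ will do.

Choose $\lambda\in K$ with $\abs\lambda=\abs{P(z_1,z_2)}$. The inequality $\abs P\leq\abs\lambda$ has a solution in $\OO_F^2$ and none in $\OO_K^2$. Hence $K$ is not existentially closed in $F$. As $K$ is algebraically maximal and $F\neq K$, the immediate extension $F/K$ has transcendence degree $1$. So (ii) fails.

\subsubsection{Conclusion}
The henselian defectless fields form an elementary class. Condition (iii) is expressed by one sentence for each $Q$ and each degree of $P$.\qed

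\subsection{The axiom (PDOA)}
Let $K$ have characteristic $p>0$. Following \cite{Kuh01}, a family $(\wp_1,\dots,\wp_n)$ of additive polynomials in one variable is \emph{pseudo direct} if, for every non-zero $z\in\sum\wp_i(K)$, there is $c\in K^n$ such that
\[\sum\wp_i(c_i)\sim z\qquad\text{and}\qquad\max\abs{\wp_i(c_i)}=\abs z.\]
The axiom (PDOA) says that for every pseudo direct family and every $a\in K$, the function $\abs{\sum\wp_i(c_i)-a}$ has a minimum on $K^n$. The next lemma is a variant of \cite[Lemma 15]{Kuh01}.

\begin{lemm}\label{direct}
Let $Q>1$ be a power of $p$, let $\alpha_1,\dots,\alpha_n\in K$ be orthogonal over the subfield $K^Q$ of $Q$-th powers, and let $\mu\in K^\times$. Let $\wp_1,\dots,\wp_n$ be additive polynomials with $\wp_n=\alpha_n(X^Q-\mu^{Q-1}X)$. Assume that for $i<n$ we have $\wp_i(c)\sim\alpha_ic^Q$ whenever $\abs{\wp_i(c)}>\abs{\alpha_n\mu^Q}$. Then $(\wp_i)$ is pseudo direct.
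\end{lemm}

\begin{proof}
Note that the assumption also holds for $i=n$. Let $z=\sum\wp_i(c_i)\neq0$. If $\abs z<\abs{\alpha_n\mu^Q}$, then $\wp_n(c')\sim z$ for $c'=-z/(\alpha_n\mu^{Q-1})$, and we are done. Otherwise put $m=\max\abs{\wp_i(c_i)}$. If $m>\abs z$, each term of absolute value $m$ is $\sim\alpha_ic_i^Q$, and orthogonality gives $\abs z=m$, a contradiction. So $m=\abs z$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
In each case $K$ is henselian and defectless; for extremal fields, see \cite[Theorem 1.1]{AK}. By Theorem \ref{A} it is enough to prove henselian rationality.

\subsubsection{The first three cases}
If $K$ is tame with residue characteristic $p>0$, its residue field is perfect and its value group is $p$-divisible. Then $-\alpha_1/\alpha_2$ is $\sim$ to a $Q$-th power, so property (2) of Theorem \ref{obstruction} cannot hold. In residue characteristic $0$, the coarsening in that theorem cannot exist.

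A field is \emph{extremal} if $\abs P$ has a minimum on $\OO_K^n$ for every polynomial $P$ in any number $n$ of variables. Such a field satisfies condition (iii) of Theorem \ref{B}.

A maximal field has no immediate function field, so it satisfies condition (i) of Theorem \ref{B}. Since the class is elementary, so does every field elementarily equivalent to it.

\subsubsection{The case of (PDOA)}
Assume that some immediate function field over $K$ is not henselian rational, and take the data of Theorem \ref{obstruction}. The $\wp_i$ are now additive. By properties (1) to (3), for all $c\in K\times K$ we have
\[\cabs{P(c)}=s\cdot\max_i\bigl(\cabs{c_i-f_i}/r_i\bigr)^Q.\]
So $\abs P$ has no minimum on $K\times K$. We contradict (PDOA) in each of three cases.

\smallskip\noindent\emph{The case $Q=2$.}
Write $\wp_1+\wp_2=\Phi+\ell$, where $\Phi=\alpha_1X_1^2+\alpha_2X_2^2$ and $\ell$ is a non-zero linear form. Let $e_1$ span the kernel of $\ell$. By (2) and \ref{orthogonal}(c), applied to square roots, we can complete it to a basis $(e_1,e_2)$ such that the $\beta_i=\Phi(e_i)$ are orthogonal over the field of squares. In this basis
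\[P=\beta_1Y_1^2+\beta_2(Y_2^2-\mu Y_2)-a\]
with $\mu\neq0$. This pair of additive polynomials is pseudo direct by Lemma \ref{direct}, so (PDOA) fails.

\smallskip\noindent\emph{The case where $r_1$ or $r_2$ is not in $\cabs{K^\times}$.}
We show that $(\wp_1,\wp_2)$ is itself pseudo direct. Let $z=\wp_1(c_1)+\wp_2(c_2)\neq0$. If $\cabs z<s$, choose $i$ with $\alpha_{i0}\neq0$; then $\wp_i(z/\alpha_{i0})\sim z$ by (1). If $\cabs{c_i}>r_i$ for some $i$, then $\abs z=\max\abs{\wp_i(c_i)}$ by (1) and (2). In the remaining case $\cabs z=s$ and $\cabs{c_i}\leq r_i$ for both $i$. One of these two inequalities is strict, so the corresponding term satisfies $\cabs{\wp_i(c_i)}<s$. Again $\abs z=\max\abs{\wp_i(c_i)}$.

\smallskip\noindent\emph{The case where $Q>2$ and $r_1,r_2\in\cabs{K^\times}$.}
We no longer need the $f_i$ to be units, so we may rescale to get $r_1=r_2=s=1$. Let $\kappa$ be the residue field of $K$ for $\cabs\cdot$. By (2), the residues of $\alpha_1$ and $\alpha_2$ are linearly independent over $\kappa^Q$. So $\kappa$ is imperfect and $[\kappa:\kappa^Q]\geq Q>2$.

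Choose $\alpha_3\in K$ with $\cabs{\alpha_3}=1$ whose residue lies outside their span. Subtract from it a nearest point of $\alpha_1K^Q+\alpha_2K^Q$, which exists by \ref{orthogonal}(c) applied to $Q$-th roots. We still have $\cabs{\alpha_3}=1$, and $\alpha_1,\alpha_2,\alpha_3$ are now orthogonal over $K^Q$, hence over $L^Q$.

Put $R=\max_{i,j}\abs{\alpha_{ij}/\alpha_i}$ and $R'=R^Q\max_{i,j}\abs{\alpha_{ij}}$, where $i=1,2$. If $\abs{\wp_i(c)}>R'$, then $\abs c>R$, so $\wp_i(c)\sim\alpha_ic^Q$. Choose $\mu\in K$ with $\abs\mu=\max(1,R'/\abs{\alpha_3})$, and note that $\cabs\mu=1$. Put $\wp_3=\alpha_3(X^Q-\mu^{Q-1}X)$. By Lemma \ref{direct}, the family $(\wp_1,\wp_2,\wp_3)$ is pseudo direct. On the other hand, by (1), (3) and orthogonality, for all $c_1,c_2,c_3\in K$ we have
\[\cabs{P(c_1,c_2)+\wp_3(c_3)}=\max\bigl(\cabs{c_1-f_1},\cabs{c_2-f_2},\cabs{c_3}\bigr)^Q.\]
By (3) these values have no minimum, so (PDOA) fails.\qed

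\end{document}
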